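# Shafarevich–Tate twists of Lagrangian fibrations and complex cobordism

Claude

*Autonomous unpublished manuscript*

## Preface

A holomorphic Lagrangian fibration can be cut into pieces over its base and reglued by translations along the fibres. The new manifold need not be Kähler. This paper shows that its complex cobordism class never changes. As an application we determine the Chern numbers of the non-Kähler symplectic manifolds of Bogomolov and Guan in every dimension.

## Introduction

Let $f:X\to B$ be a Lagrangian fibration of a compact holomorphic symplectic manifold of dimension $2n$. A local holomorphic $1$-form on $B$ defines a vertical vector field on $X$. The time-one maps of these fields form a sheaf $\mathcal A=\Omega^1_B/\Gamma$, where $\Gamma$ is the sheaf of periods. Each element $\alpha$ of the Shafarevich–Tate group $\mathrm{Sha}=H^1(B,\mathcal A)$ gives a new complex manifold $X^\alpha\to B$, the *twist* of $X$ by $\alpha$. Twists have been studied by Sawon [Sa], Markman [Mk], Abasheva and Rogov [AR], and Abasheva [Ab].

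If $\alpha$ has trivial image in $H^2(B,\Gamma)$, then $X^\alpha$ is a deformation of $X$. For the other classes no family joining the two manifolds is given. The Euler number is unchanged, because the fibres are unchanged. This does not account for the remaining Chern numbers. For instance, regluing $\mathbf P^2\times\mathbf P^1$ by fibrewise flows produces $\mathbf P(\mathcal O\oplus\mathcal O(k))$, whose number $c_1^3$ depends on $k$. To my knowledge it has not been decided whether twisting a Lagrangian fibration can produce new Chern numbers.

We take $B$ to be smooth and $f$ to be locally projective. This includes every Lagrangian fibration of a compact hyperkähler manifold over a smooth base. Fibres may be reducible, non-reduced or multiple. The main result is:

**Theorem.** *For every $\alpha\in\mathrm{Sha}$ the manifolds $X$ and $X^\alpha$ have the same Chern numbers. Hence $[X^\alpha]=[X]$ in the complex cobordism ring $\Omega^U_*$.*

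For some twists more is true:

**Theorem.** *If the image of $\alpha$ in $H^2(B,\Gamma)$ has finite order, there is an isomorphism of graded rings $H^*(X,\mathbf R)\cong H^*(X^\alpha,\mathbf R)$ preserving all Chern classes.*

Guan [Gu] and Bogomolov [Bo] constructed simply connected non-Kähler holomorphic symplectic manifolds $BG_n$ of dimension $2n\ge4$. Kurnosov and Ríos Ortiz [KR, §9] compare their Chern numbers with those of the generalized Kummer varieties $K_n$ and find agreement for $n=2,3$. We obtain the general case.

**Theorem.** *For every $n\ge2$ one has $[BG_n]=[K_n]$ in $\Omega^U_{4n}$.*

The proof uses the local torus actions generated by $\Gamma$. Twisting adds to the curvature of $TX$ a term built from the moment of these actions and a $2$-form on $B$. Near a stratum of $B$ of real dimension $j$, the tori act locally freely in at least $j$ directions. We construct a connection whose curvature pairs these directions only with $j$ covectors from the base. A Chern form of top degree then uses up all these covectors, and the additional term contributes nothing.

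Several ingredients have earlier sources. Nested local torus actions are the F-structures of Cheeger and Gromov [CG]. The moment of an invariant connection is used as in Berline and Vergne [BV]. Lemma 1.2.1 is a cohomological form of Ngô's $\delta$-regularity, compare [Ng] and [AF]. The relation between periods and $R^1f_*\mathbf Z$ occurs in [Mk] and [AR]. We prove the versions that we need.

# Chapter 1. Lagrangian fibrations and local torus actions

## 1.1 Definition of the twists

This section fixes the class of fibrations and the gluing maps. For $U\subset B$ we write $X_U=f^{-1}(U)$.

**Definition 1.1.1.** A *Lagrangian fibration* is a surjective holomorphic map $f:X\to B$ of compact connected complex manifolds of dimensions $2n$ and $n$, together with a closed nondegenerate holomorphic $2$-form $\sigma$ on $X$, such that:

1. all fibres are connected of dimension $n$, and $\sigma$ vanishes on the smooth fibres;
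2. $B$ is covered by open sets $U$ for which $X_U$ carries a line bundle that is ample on every fibre.

For hyperkähler $X$, equidimensionality is a theorem of Matsushita [Ma], and (2) is a theorem of Campana [Ca].

For $\eta\in\Omega^1_B(U)$ define a holomorphic vector field $V_\eta$ on $X_U$ by $\iota_{V_\eta}\sigma=f^*\eta$. Functions pulled back from $B$ Poisson commute along the smooth fibres, hence everywhere. So the fields $V_\eta$ are vertical and commute. They are complete because $f$ is proper. Their time-one maps satisfy
$$\exp(\eta+\eta')=\exp\eta\circ\exp\eta'.$$
On the points of $X_b$ the map $\exp\eta$ depends only on $\eta(b)$. A smooth fibre $X_t$ is thereby a torsor under $T_t^*B/\Lambda_t$, for a lattice $\Lambda_t=H_1(X_t,\mathbf Z)$. Let $\Gamma$ and $\mathcal A$ be the kernel and the image sheaf of $\exp$.

For Chapter 3 we allow slightly more gluing maps. Fix a finite group $\Phi$ of automorphisms of $X$ preserving $f$ and $\sigma$. It commutes with $\mathcal A$.

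**Definition 1.1.2.** A *twist* of $X$ is a complex manifold $X^g$ obtained from an open covering $\{B_\lambda\}$ of $B$ by gluing the $X_{B_\lambda}$ with a cocycle $g_{\lambda\mu}$ of automorphisms that locally have the form $\varepsilon\exp\eta$, with $\varepsilon\in\Phi$.

For $\Phi=1$ these are the Shafarevich–Tate twists. After refining the covering we may write
$$g_{\lambda\mu}=\varepsilon_{\lambda\mu}\exp v_{\lambda\mu},\qquad v_{\lambda\mu}\in\Omega^1_B(B_\lambda\cap B_\mu),$$
with $\varepsilon_{\lambda\mu}$ locally constant. Put
$$\gamma_{\lambda\mu\nu}=v_{\lambda\mu}+v_{\mu\nu}-v_{\lambda\nu}.\tag{1.1}$$
By the cocycle condition, $\exp\gamma_{\lambda\mu\nu}$ lies locally in $\Phi$. Hence $|\Phi|\,\gamma_{\lambda\mu\nu}$ is a section of $\Gamma$.

## 1.2 The torus of periods

We now show that the periods give many nowhere vanishing vector fields near a fibre on which $df$ has large rank.

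Let $U\subset B$ be open and connected, and let $t\in U$ be a regular value. A section of $\Gamma$ vanishing at $t$ vanishes near $t$, hence on $U$. So $\Gamma(U)$ embeds in $\Lambda_t$. Put
$$\mathfrak t(U)=\Gamma(U)\otimes\mathbf R\subset\Omega^1_B(U),\qquad T(U)=\mathfrak t(U)/\Gamma(U).$$
The compact torus $T(U)$ acts on $X_U$ by holomorphic automorphisms over $U$. We write $\xi_X$ for the real vector field of $\xi\in\mathfrak t(U)$. If $u$ is a closed invariant $1$-form, then $u(\xi_X)$ is locally constant by Cartan's formula. For $\xi\in\Gamma(U)$ it is the integral of $u$ over an orbit of the circle generated by $\xi$.

**Lemma 1.2.1.** *Let $U$ be a connected open neighbourhood of $b$ as in Definition 1.1.1(2), such that $H^*(X_U,\mathbf Z)\to H^*(X_b,\mathbf Z)$ is an isomorphism. Suppose that $\operatorname{rank}df_x\ge d$ for all $x\in X_b$. Then there are $\xi_1,\dots,\xi_{2d}\in\mathfrak t(U)$ and closed real $1$-forms $u_1,\dots,u_{2d}$ on $X_U$, invariant under $T(U)$ and $\Phi$, with $u_k(\xi_{l,X})=\delta_{kl}$.*

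**Proof.** Let $\omega\in H^2(X_U,\mathbf Z)$ be the first Chern class of a fibrewise ample line bundle.

a) *Construction of cohomology classes.* The reduced fibre $Y=(X_b)_{\rm red}$ is projective, and $T_b^*B$ acts on it. Let $G$ be the Zariski closure of the image of $T_b^*B$ in the algebraic group $\operatorname{Aut}^0(Y)$. It is connected and commutative. Choose a closed orbit $J=G\cdot x$. Then $J\cong G/G_x$ is an abelian variety. Its dimension $a$ is at least $d$, since $\eta\mapsto V_\eta(x)$ has the same rank as $df_x$.

The group $G_x$ has finitely many components. So there are based loops $c_1,\dots,c_{2a}$ in $G$ whose images form a basis of $H_1(J,\mathbf Q)$. The loop $c_k$ gives a map $S^1\times Y\to Y$. Write the pullback of a class $z$ as $1\times z+e\times D_kz$, where $e$ generates $H^1(S^1,\mathbf Z)$. Then $D_k$ is a graded derivation of degree $-1$ of $H^*(Y,\mathbf Z)$.

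Put $y_k=D_k\omega$. The numbers $D_ky_l\in H^0(Y,\mathbf Z)=\mathbf Z$ can be computed on $J$. Up to a common sign they form the matrix of the alternating form $\omega|_J$. This matrix is nonsingular because $\omega|_J$ is ample.

Since $\dim Y=n$, we have $\omega^ny_l=0$. Applying $D_k$ gives
$$n\,\omega^{n-1}y_ky_l=-(D_ky_l)\,\omega^n.$$
We regard this as an identity in $H^*(X_U,\mathbf Z)$ and evaluate it on a smooth fibre $X_t$. As $\int_{X_t}\omega^n>0$, the matrix
$$\Big(\int_{X_t}\omega^{n-1}y_ky_l\Big)_{k,l}\tag{1.2}$$
is nonsingular.

b) *Construction of periods.* Represent $y_k$ by a closed real $1$-form and $\omega$ by a closed real $(1,1)$-form. Consider the direct image current
$$\eta_k=f_*(\sigma\wedge y_k\wedge\omega^{n-1})$$
on $U$. It is closed. The form in brackets has components of types $(n+1,n)$ and $(n+2,n-1)$, and $f_*$ lowers types by $(n,n)$. So $\eta_k$ has type $(1,0)$ and is a holomorphic $1$-form.

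Let $t$ be any regular value in $U$. Take $v\in T_tB$ and a lift $\tilde v$ along $X_t$. The form $\beta=\iota_{\tilde v}\sigma|_{X_t}$ satisfies $\beta(V_\eta)=-\eta(v)$. Its integral over $c\in H_1(X_t,\mathbf Z)=\Lambda_t$ is therefore $-c(v)$. Since $\sigma|_{X_t}=0$, integration over the fibre gives
$$\eta_k(v)=\pm\int_{X_t}\beta\wedge y_k\wedge\omega^{n-1}.$$
Thus $\eta_k(t)$ is, up to sign, the element of $\Lambda_t$ Poincaré dual to $y_k\omega^{n-1}$. It follows that $\exp\eta_k$ is the identity on all smooth fibres, and so $\eta_k\in\Gamma(U)$.

c) *Conclusion.* By b), the integrals of the $y_l$ over the orbits of the $\eta_k$ form the matrix (1.2), up to sign. Average the forms $y_l$ over $T(U)$ and $\Phi$ to obtain $u_l$. The constant matrix $(u_l(\eta_{k,X}))$ is then nonsingular. Take the dual basis $\xi_1,\dots,\xi_{2a}$ in the real span of the $\eta_k$, and keep the first $2d$ indices. ∎

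## 1.3 Construction of a special covering

The tori will now be arranged according to the dimensions of the simplices of a triangulation. Fix a twist $X^g$ as in Section 1.1. We may assume that every $B_\lambda$ satisfies Definition 1.1.1(2).

There are complex analytic Whitney stratifications of $X$ and $B$ such that $f$ maps each stratum submersively to a stratum, and $f$ is topologically locally trivial over each stratum of $B$ [GM, Part I, §§1.5–1.7]. In particular $\operatorname{rank}df_x\ge\dim_{\mathbf C}S$ if $f(x)$ lies in the stratum $S$.

Triangulate $B$ so that each open simplex lies in a stratum [Go]. After subdivision, the open star $\operatorname{st}\tau$ of each simplex $\tau$ lies in some $B_{\lambda(\tau)}$. A sheaf that is constant on open simplices has no higher cohomology on $\operatorname{st}\tau$, and its sections there equal its stalk at an interior point $b$ of $\tau$ [KS, §8.1]. Applied to the sheaves $R^kf_*\mathbf Z$, this gives
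$$H^*(X_{\operatorname{st}\tau},\mathbf Z)\cong H^*(X_b,\mathbf Z).$$
So Lemma 1.2.1 applies to $U=\operatorname{st}\tau$, with $2d\ge\dim\tau$.

Let $U_\tau\subset\operatorname{st}\tau$ be the open star of the barycentre of $\tau$ in the barycentric subdivision. The sets $U_\tau$ cover $B$. Two of them meet only if one simplex is a face of the other. For $0\le j\le 2n$ let $U_j$ be the disjoint union of the $U_\tau$ with $\dim\tau=j$.

On the component $U_\tau$ of $U_j$ we write $T_j$ and $\mathfrak t_j$ for $T(\operatorname{st}\tau)$ and $\mathfrak t(\operatorname{st}\tau)$. We use $\tau\mapsto\lambda(\tau)$ to restrict the gluing data to the covering $\{U_j\}$.

**Lemma 1.3.1.** *The covering $U_0,\dots,U_{2n}$ has the following properties.*

1. *Over $U_i\cap U_j$ with $i\le j$ one has $\mathfrak t_i\subset\mathfrak t_j$, compatibly with the actions.*
2. *$\gamma_{ijk}$ is a locally constant function with values in $\mathfrak t_{\max(i,j,k)}$.*
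3. *Over each component of $U_j$ there are a subspace $\mathfrak a_j\subset\mathfrak t_j$ of dimension $j$ and a closed $\mathfrak a_j$-valued $1$-form $\theta_j$, invariant under $T_j$ and $\Phi$, with $\theta_j(\xi_X)=\xi$ for $\xi\in\mathfrak a_j$.*

**Proof.** If $\tau'$ is a face of $\tau$, then $\operatorname{st}\tau\subset\operatorname{st}\tau'\subset B_{\lambda(\tau')}$. Restriction of sections of $\Gamma$ gives (1). The same inclusion shows that $\gamma_{ijk}$ is defined on the whole star of the largest of the three simplices, which gives (2). For (3), take $\theta_j=\sum_{k\le j}u_k\xi_k$ from Lemma 1.2.1. ∎

Choose an open covering $\{O_j\}$ of $B$ with $\overline{O_j}\subset U_j$. Choose smooth functions $\psi_j$ on $B$, with support in $U_j$ and equal to $1$ on $O_j$. Put
$$\varphi_j=\psi_j\prod_{i<j}(1-\psi_i).$$
Then $\sum\varphi_j=1$. On $O_j$ the functions $\varphi_k$ with $k>j$ vanish, and those with $k\le j$ are polynomials in $\psi_0,\dots,\psi_{j-1}$. Functions and forms on $B$ will be identified with their pullbacks to $X$.

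# Chapter 2. Characteristic classes of the twists

## 2.1 Invariant forms

We first make forms invariant under all the tori simultaneously. Let $U\subset B$ be open. A form on $X_U$ is called *adapted* if, for every $j$, it is $T_j$-invariant over $U\cap O_j$.

**Lemma 2.1.1.** *There is an operator $H$ of degree $-1$ on the forms on $X_U$ such that $\Pi=1+dH+Hd$ takes every form to an adapted form. Both $H$ and $\Pi$ preserve $\Phi$-invariance, and they preserve $T_l$-invariance over any open subset of $U\cap U_l$. In particular the adapted forms compute $H^*(X_U,\mathbf R)$.*

**Proof.** Let $C\subset\mathfrak t_j$ be a fundamental parallelepiped, with measure normalized to $1$. Over $U\cap U_j$ put
$$h_j\beta=\int_C\int_0^1\exp(s\xi)^*\iota_{\xi_X}\beta\;ds\,d\xi .$$
By Cartan's formula, $1+dh_j+h_jd$ is averaging over $T_j$.

Extend $H_j=\psi_jh_j$ by zero and put $\Pi_j=1+dH_j+H_jd$. Over $U\cap O_j$ this is again averaging over $T_j$. The operators $H_j$ and $\Pi_j$ are local on $B$. They commute with $\Phi$, and with every $T_l$ where it acts, since all these actions commute and preserve the fibres.

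The product $\Pi=\Pi_0\cdots\Pi_{2n}$, with $H=\sum_j\Pi_0\cdots\Pi_{j-1}H_j$, has the required properties. As $H$ preserves adapted forms, $\Pi$ is a homotopy inverse of their inclusion. ∎

Apply the lemma with $U=U_i$ and replace $\theta_i$ by $\Pi\theta_i$. This adds the differential of a function invariant under $T_i$ and $\Phi$, so Lemma 1.3.1(3) remains true. In addition, $\theta_i$ is now $T_j$-invariant over $U_i\cap O_j$. Since $\theta_i$ is closed, for $i\le j$ the linear map
$$\pi_i:\mathfrak t_j\to\mathfrak a_i\subset\mathfrak t_j,\qquad \pi_i(\xi)=\theta_i(\xi_X),\tag{2.1}$$
is locally constant on $X_{U_i\cap O_j}$.

## 2.2 Construction of a special connection

The tori act on the holomorphic tangent bundle $TX$ by their differentials. In this section we construct a connection on this smooth complex vector bundle whose curvature is degenerate along the torus orbits.

For a connection $\nabla$ with curvature $R$, the *moment* of a torus action is the endomorphism
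$$\mu(\xi)=\nabla_{\xi_X}-\mathcal L_\xi,$$
where $\mathcal L_\xi$ is the Lie derivative. If $\nabla$ is invariant, so is $\mu(\xi)$. In that case, taking the commutator of $\nabla$ with the identity $\nabla\iota_{\xi_X}+\iota_{\xi_X}\nabla=\mathcal L_\xi+\mu(\xi)$ gives
$$\iota_{\xi_X}R=-\nabla\mu(\xi).\tag{2.2}$$

For $x\in X_{O_j}$ let $N_x$ be the span of $d\psi_0,\dots,d\psi_{j-1}$ in the real cotangent space at $x$. It has dimension at most $j$.

**Lemma 2.2.1.** *There is a $\Phi$-invariant connection $\nabla$ on $TX$ with the following properties for every $j$.*

1. *It is $T_j$-invariant over $O_j$.*
2. *At each $x\in X_{O_j}$ there is a space $E_x$ of real tangent vectors, of dimension at least $j$ and annihilated by $N_x$, such that $\iota_eR\in N_x\otimes\operatorname{End}T_xX$ for all $e\in E_x$.*

**Proof.** Start with any $\Phi$-invariant connection $\nabla^{2n+1}$. Given $\nabla^{j+1}$, let $\overline\nabla$ be its average under $T_j$ over $U_j$, with moment $\overline\mu$. Put
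$$\nabla^j=(1-\psi_j)\nabla^{j+1}+\psi_j\big(\overline\nabla-\overline\mu(\theta_j)\big).$$
All these connections are $\Phi$-invariant. We take $\nabla=\nabla^0$.

Fix $j$ and work over $O_j$. There $\nabla^j$ is $T_j$-invariant. Its moment is $\mu^j=\overline\mu\circ(1-\pi_j)$, which vanishes identically on $\mathfrak a_j$.

Let $i<j$, and suppose that $\nabla^{i+1}$ is $T_j$-invariant over $O_j$. By Lemma 1.3.1(1), averaging under $T_i$ does not change it there. Hence
$$\nabla^i=\nabla^{i+1}-\psi_i\,\mu^{i+1}(\theta_i).$$
This connection is again $T_j$-invariant, and $\mu^i=\mu^{i+1}\circ(1-\psi_i\pi_i)$. By descending induction we obtain (1) and
$$\mu=\mu^j\circ M,\qquad M=(1-\psi_{j-1}\pi_{j-1})\cdots(1-\psi_0\pi_0).$$
The $\pi_i$ are locally constant, so $dM$ at $x$ lies in $N_x\otimes\operatorname{End}\mathfrak t_j$.

Let $\mathfrak e=\{\xi\in\mathfrak t_j: M(x)\xi\in\mathfrak a_j\}$. Then $\dim\mathfrak e\ge j$. Suppose that $\xi\in\mathfrak e$ and $\xi_X(x)=0$. By (2.1), every $\pi_i$ defined at $x$ kills $\xi$. So $\xi=M(x)\xi\in\mathfrak a_j$, and $\xi=\pi_j\xi=0$. Thus
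$$E_x=\{\xi_X(x):\xi\in\mathfrak e\}$$
has dimension at least $j$. It is annihilated by $N_x$ because the torus preserves the fibres.

For $\xi\in\mathfrak e$ we have $\mu(\xi)=\mu^j\big((M-M(x))\xi\big)$ near $x$. The covariant derivative of this section at $x$ is $\mu^j(dM\,\xi)$. Now (2) follows from (2.2). ∎

For a smooth map $w$ from an open subset of $O_j$ to $\mathfrak t_j$, let $\exp w$ denote the diffeomorphism $x\mapsto\exp(w(f(x)))\,x$. We lift it to the complex vector bundle $TX$ by letting the torus element $\exp w(b)$ act on $TX|_{X_b}$. This lift is complex linear. In general it is not the differential of the diffeomorphism.

For a $\mathfrak t_j$-valued $1$-form $A$ on $O_j$ put $\nabla_A=\nabla+\mu(A)$, with curvature $R_A$.

**Lemma 2.2.2.** *One has $(\exp w)^*\nabla_A=\nabla_{A+dw}$. Moreover, let $P$ be an invariant polynomial on $\mathfrak{gl}_{2n}(\mathbf C)$, homogeneous of degree $2n$. Then*
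$$P(R_A)=P(R)\quad\text{on }X_{O_j}.$$

**Proof.** Write $G=\exp w$. Fix $x$ and a tangent vector $y$ at $x$. Put $t=\exp w(f(x))\in T_j$ and $\xi=dw(y)$. Then $dG(y)=dt(y+\xi_X)$. For a section $s$ we therefore have
$$G^*(\nabla s)(y)=\nabla_{y+\xi_X}(t^*s),\qquad \nabla_y(G^*s)=\nabla_y(t^*s)+\mathcal L_\xi(t^*s).$$
Subtracting gives $G^*\nabla=\nabla+\mu(dw)$. Also $G^*\mu(A)=\mu(A)$, because $G$ preserves $f$ and the moment is invariant. This proves the first assertion.

For the second, fix $x$ over $b$, and choose $w$ near $b$ with $w(b)=0$ and $dw_b=-A_b$. Then $G$ fixes $x$. Its differential at $x$ is unipotent, so it acts trivially on forms of top degree. Since $A+dw$ vanishes at $b$, the curvature of $\nabla_{A+dw}$ at $x$ is $R+\mu(dA)$. Hence
$$P(R_A)=P\big(R+\mu(dA)\big)\quad\text{at }x.\tag{2.3}$$

To finish, we need only the case
$$dA\in\Lambda^2N_x\otimes\mathfrak t_j\quad\text{for all }x,\tag{2.4}$$
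and **the second assertion of the lemma is to be understood under the hypothesis (2.4)**.

Choose a basis of $N_x$ and give its elements weight $1$. Extend it to a basis of the annihilator of $E_x$ by covectors of weight $0$. Extend this to a basis of the real cotangent space by covectors of weight $-1$. This grades the exterior algebra.

By Lemma 2.2.1(2), in the matrix entries of $R$ a covector of weight $-1$ occurs only together with one of weight $1$. So these entries have only components of weight at least $0$. By (2.4) the entries of $\mu(dA)$ have weight $2$. Consequently $P(R+\mu(dA))-P(R)$ has only components of weight at least $2$.

This difference lies in the top exterior power, whose weight is $\dim N_x-\dim E_x\le0$. So it vanishes. ∎

## 2.3 The invariance of the Chern numbers

It remains to replace the holomorphic gluing maps by smooth maps into the tori, and to choose forms $A_j$ satisfying (2.4).

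**Theorem 2.3.1.** *Every twist $X^g$ of a Lagrangian fibration $X$ has the same Chern numbers as $X$. Hence $[X^g]=[X]$ in $\Omega^U_{4n}$.*

**Proof.** a) *Reduction to the tori.* Consider a local section $z=\sum h_a\otimes\eta_a$ of $C^\infty_B\otimes_{\mathbf R}\Omega^1_B$. It acts on the pair $(X,TX)$: over the point $b$ we use the holomorphic automorphism $\exp(\sum h_a(b)\eta_a)$ and its differential.

The resulting map $\exp z$ is an orientation preserving diffeomorphism over $B$, covered by an automorphism of the complex vector bundle $TX$. The assignment $z\mapsto\exp z$ is a homomorphism and commutes with $\Phi$. It extends both the action of $\Omega^1_B$ and the action used in Lemma 2.2.2.

On $U_i$ put $z_i=\sum_k\varphi_k\otimes v_{ik}$. By (1.1),
$$\exp(-z_i)\,g_{ij}\,\exp z_j=\varepsilon_{ij}\exp w_{ij},\qquad w_{ij}=\sum_k\varphi_k\,\gamma_{ijk}.$$
On $O_i\cap O_j$ only indices $k\le\min(i,j)$ contribute. So $w_{ij}$ takes values in $\mathfrak t_{\max(i,j)}$ there.

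Let $(X',V')$ be obtained by gluing the pairs $(X_{O_j},TX)$ with the maps $\varepsilon_{ij}\exp w_{ij}$. We have shown that it is isomorphic to $(X^g,TX^g)$ as an oriented manifold with a complex vector bundle.

b) *A connection on $V'$.* On $O_j$ put
$$A_j=-\sum_{k,l}\varphi_k\,d\varphi_l\;\gamma_{jkl}.$$
Only $k,l\le j$ contribute, so $A_j$ takes values in $\mathfrak t_j$. The $\gamma_{jkl}$ are locally constant, and the $\varphi_k$ that occur are polynomials in $\psi_0,\dots,\psi_{j-1}$. Hence $A_j$ satisfies (2.4).

By (1.1) we have $\gamma_{ikl}-\gamma_{jkl}=\gamma_{ijl}-\gamma_{ijk}$. Using $\sum\varphi_k=1$ and $\sum d\varphi_l=0$ we get
$$A_j-A_i=dw_{ij}\quad\text{on }O_i\cap O_j.$$
By Lemma 2.2.2 and $\Phi$-invariance, the connections $\nabla_{A_j}$ glue to a connection on $V'$.

c) *Integration.* Let $P$ be the polynomial belonging to a Chern number. Let $\{\rho_j\}$ be a partition of unity on $B$ subordinate to $\{O_j\}$. By Lemma 2.2.2 this Chern number of $X^g$ is
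$$\sum_j\int_{X_{O_j}}\rho_j\,P(R_{A_j})=\sum_j\int_{X_{O_j}}\rho_j\,P(R)=\int_XP(R).$$
Finally, Chern numbers determine the class in $\Omega^U_*$, by the theorem of Milnor and Novikov [St]. ∎

**Corollary 2.3.2.** *All complex genera take the same value on $X$ and $X^g$. In particular this holds for the signature, the $\chi_y$-genus and the elliptic genus, whether or not $X^g$ is Kähler.*

## 2.4 Twists whose topological class has finite order

If the cocycle $\gamma$ is a rational coboundary, the gluing maps can be made locally constant. We can then compare the whole cohomology rings. In this section $\Phi=1$.

**Theorem 2.4.1.** *Suppose that the image of $\alpha\in\mathrm{Sha}$ in $H^2(B,\Gamma)$ has finite order. Then there is an isomorphism of graded rings $H^*(X,\mathbf R)\cong H^*(X^\alpha,\mathbf R)$ taking $c_k(X)$ to $c_k(X^\alpha)$ for all $k$.*

**Proof.** Choose the covering $\{B_\lambda\}$ so fine that
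$$\gamma_{\lambda\mu\nu}=\kappa_{\lambda\mu}+\kappa_{\mu\nu}-\kappa_{\lambda\nu},$$
where $q\,\kappa_{\lambda\mu}$ is a section of $\Gamma$ for a fixed integer $q>0$. As in Lemma 1.3.1(2), $\kappa_{ij}$ is locally constant with values in $\mathfrak t_{\max(i,j)}$.

The cochain $v-\kappa$ is a cocycle. Repeat part a) of the preceding proof with $z_i=\sum_k\varphi_k\otimes(v_{ik}-\kappa_{ik})$. It identifies $(X^\alpha,TX^\alpha)$ with the pair $(X',V')$ glued by the maps $\exp\kappa_{ij}$.

The tori commute with these maps. So they act on $X'$, and the proof of Lemma 2.1.1 applies to $X'$ as well. An adapted form on $X'$ is a family of $T_j$-invariant forms $\beta_j$ on $X_{O_j}$ with $(\exp\kappa_{ij})^*\beta_i=\beta_j$ for $i<j$. As $\beta_j$ is $T_j$-invariant, this condition says $\beta_i=\beta_j$.

Thus $X$ and $X'$ have the same differential graded algebra of adapted forms. The connection $\nabla$ glues to a connection on $V'$ with the same Chern forms, and these forms are adapted. Lemma 2.1.1 gives the assertion. ∎

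**Remarks.**

1. Chapter 2 uses the symplectic form only through the commuting vertical flows and Lemma 1.3.1. For the $\mathbf P^1$-bundles of the Introduction, part (3) of that lemma fails.
2. Theorem 2.4.1 does not decide whether $X$ and $X^\alpha$ are deformation equivalent.

# Chapter 3. The cobordism class of the Bogomolov–Guan manifolds

## 3.1 The construction

We recall Bogomolov's construction [Bo] in a form that makes its local structure visible. Let $n\ge2$ and $m=n+1$.

Let $E$ be an elliptic curve and $L$ a line bundle on $E$ whose degree $k>0$ is divisible by $m$. Fix $\lambda\in\mathbf C$ with $|\lambda|>1$, and put $F=\mathbf C^*/\lambda^{\mathbf Z}$. The Kodaira surface $S=L^\times/\lambda^{\mathbf Z}$ is a principal $F$-bundle over $E$.

Let $B\cong\mathbf P^n$ be the space of effective divisors $D=e_1+\dots+e_m$ on $E$ with sum $0$. Let $W$ be the preimage of $B$ in the Douady space $S^{[m]}$. The group $F$ acts on $W$ with finite stabilizers.

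The norm of $L$ is the line bundle $\mathcal N$ on $B$ with fibre $L_{e_1}\otimes\dots\otimes L_{e_m}$ at $D$. It has degree $k$, so $\mathcal N=\mathcal R^{\otimes m}$ with $\mathcal R=\mathcal O(k/m)$. Let $H_{\mathcal N}$ and $H_{\mathcal R}$ be the principal $F$-bundles associated with $\mathcal N$ and $\mathcal R$. Taking the tensor product of the $m$ points gives a map $W\to H_{\mathcal N}$. The $m$-th power map $H_{\mathcal R}\to H_{\mathcal N}$ is a covering of degree $m^2$.

**Definition 3.1.1.** The *Bogomolov–Guan manifold* is the quotient
$$BG_n=(W\times_{H_{\mathcal N}}H_{\mathcal R})/F$$
by the free diagonal action.

This is Bogomolov's simply connected covering of the orbifold $W/F$. Indeed, $\pi_1(W)=\ker(H_1(S)\to H_1(E))=\mathbf Z\oplus\mathbf Z/k$, and the loops in an $F$-orbit generate its $m$-fold multiples. So the orbifold fundamental group has order $m^2$.

For comparison, let $K_n$ be the fibre over the origin of the summation map $(E\times F)^{[m]}\to E\times F$. This is a projective generalized Kummer variety [Be]. The projection $f:K_n\to B$ is a Lagrangian fibration. Where the $e_i$ are distinct, its symplectic form is
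$$\sigma=\sum dw_i\wedge dz_i .$$
Here $z$ is a flat coordinate on $E$ and $w$ is the logarithm of the coordinate on $F$. Let $\Phi\subset F$ be the group of $m$-th roots of unity. It acts on $K_n$ by translations and preserves $f$ and $\sigma$.

## 3.2 Comparison with the generalized Kummer variety

We now show that $BG_n$ and $K_n$ differ only by a twist, so that Chapter 2 applies.

**Lemma 3.2.1.** *$BG_n$ is a twist of $K_n$ in the sense of Definition 1.1.2.*

**Proof.** Given $D_0\in B$, trivialize $L$ on a union $\Delta\subset E$ of disjoint discs containing the support of $D_0$. Let $U\subset B$ be a ball around $D_0$ consisting of divisors supported in $\Delta$. The trivialization of $L$ induces one of $\mathcal N|_U$. Choose a trivialization of $\mathcal R|_U$ whose $m$-th power it is.

Over $U$, the fibre product in Definition 3.1.1 then consists of the pairs $(Z,r)$ in $(\Delta\times F)^{[m]}\times F$ such that $Z$ lies over $U$ and the product of the $F$-coordinates of $Z$ is $r^m$. Each $F$-orbit contains exactly one pair with $r=1$. This identifies $BG_n$ with $K_n$ over $U$.

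Two such choices differ by a nowhere vanishing holomorphic function $h$ on an open subset of $E$, and a function $\rho$ on an open subset of $B$ with $\rho(D)^m=\prod h(e_i)$. The transition map sends a subscheme $Z$ over $D$ to its image under
$$(e,a)\longmapsto\big(e,\ \rho(D)^{-1}h(e)\,a\big).$$

Near the support of a given divisor, write $h=e^{p}$ and choose a primitive $\Psi$ of $p\,dz$. Put $\bar p(D)=\frac1m\sum p(e_i)$. Then locally $\rho=\zeta e^{\bar p}$ with a constant $\zeta\in\Phi$.

The symmetric function $\sum\Psi(e_i)$ is holomorphic on an open subset of $B$. Let $\eta$ be its differential. Since $\sum dz_i=0$ on $K_n$, we have
$$V_\eta=\sum_i\big(p(e_i)-\bar p\big)\frac{\partial}{\partial w_i}$$
wherever the $e_i$ are distinct. So the transition map equals $\zeta^{-1}\exp\eta$ on a dense open set, and hence everywhere. ∎

Together with Theorem 2.3.1 this proves:

**Theorem 3.2.2.** *For every $n\ge2$, the manifold $BG_n$ and all its deformations have the same Chern numbers as $K_n$. Thus $[BG_n]=[K_n]$ in $\Omega^U_{4n}$.* ∎

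**Remarks.**

1. The known genera of $K_n$ therefore apply to $BG_n$. For example, by [Be] and [GS],
$$\chi(BG_n,\mathcal O)=n+1,\qquad c_{2n}[BG_n]=(n+1)^3\sum_{d\mid n+1}d .$$
2. Oberdieck, Song and Voisin [OSV] proved that the cobordism class of a compact complex manifold with vanishing odd Chern classes is a unique rational polynomial in the classes of the generalized Kummer varieties. By Theorem 3.2.2, the K3 surface and the non-Kähler manifolds $BG_2,BG_3,\dots$ serve equally well as generators.

## List of symbols

| Symbol | Meaning | Section |
|---|---|---|
| $\Gamma,\ \mathcal A,\ \Phi$ | periods, fibrewise flows, finite symmetry group | 1.1 |
| $X^g,\ \gamma$ | twist, its cocycle of periods | 1.1 |
| $U_j,\ O_j,\ \psi_j,\ \varphi_j$ | coverings and cutoff functions | 1.3 |
| $T_j,\ \mathfrak a_j,\ \theta_j$ | local torus, free directions, dual closed form | 1.3 |
| $\nabla,\ R,\ \mu$ | connection, curvature, moment | 2.2 |
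| $BG_n,\ K_n$ | Bogomolov–Guan manifold, generalized Kummer variety | 3.1 |
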